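\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Monotonicity and Bounded Width for KPP Reactions]
{Monotonicity and Bounded Width of Solutions for Inhomogeneous Fisher-KPP Reactions in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of Fisher-KPP type equations in general inhomogeneous media, with initial data that decay at infinity, eventually increase in time on all of $\bbR^d$. This was conjectured by Grenier and Hamel. When the diffusion is the Laplacian, we also show that typical solutions have bounded width in every dimension, provided the top of the spectrum of the linearization at zero is less than twice the infimum of the linear reaction rate. The factor two is sharp. The proofs compare solutions with perturbations of separated solutions of the linearized PDE, building on a method of Zlato\v s and Lim-Zlato\v s.
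\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Main Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the way in which solutions of inhomogeneous reaction-diffusion equations of Fisher-KPP type \cite{Fisher,KPP} pass from the value 0 to the value 1. We ask whether this transition is monotone in time, and whether it takes place on a bounded spatial scale. Our model is
\begin{equation}\label{1.1}
u_t=\calA u+f(x,u) \qquad\text{on $(0,\infty)\times\bbR^d$,}\qquad u(0,\cdot)=u_0,
\end{equation}
where $d\ge 1$ and $\calA u:=\nabla\cdot(A(x)\nabla u)$. We fix constants $K\ge1$, $\ka>0$, $\ga\in(0,1)$, and $\theta\in(0,\frac12)$. The symmetric {\it diffusion matrix} $A$ satisfies on $\bbR^d$
\begin{itemize}
\item[(A)] $K^{-1}I\le A\le KI$ and $\|A\|_{C^{1,\ga}}\le K$.
\end{itemize}
The {\it reaction} $f:\bbR^d\times[0,1]\to\bbR$ satisfies
\begin{itemize}
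\item[(F1)] $|f(x,u)-f(y,v)|\le K(|x-y|^\ga+|u-v|)$, $f(x,0)=f(x,1)=0$, and $f(x,u)\ge\ka u(1-u)$;
\item[(F2)] $f_u$ exists and is uniformly continuous on $\bbR^d\times([0,\theta]\cup[1-\theta,1])$, and the function $a(x):=f_u(x,0)$ has $\|a\|_{C^\ga}<\infty$.
\end{itemize}
One of our results also needs a mild condition on $b(x,w):=w^{-1}f(x,1-w)$:
\begin{itemize}
\item[(F3)] $b(x,w')\ge b(x,w)-Kw^\ga$ whenever $0<w'\le w\le\theta$.
\end{itemize}
This holds when $b$ is non-increasing in $w$, and also (for some $K$) when $f_u$ is uniformly $\ga$-H\"older in $u$ near $u=1$. We let $a_-:=\inf a\ge\ka$ and $a_+:=\sup a\le K$. The reaction is {\it KPP} if $f(x,u)\le a(x)u$, but we will only require this in Theorem \ref{T.1.2}(iii). No periodicity, ergodicity, or behavior at infinity is assumed of $A$ or $f$.

The initial datum $u_0:\bbR^d\to[0,1]$ is always measurable and not almost everywhere equal to 0, nor to 1. Thus $u$ is a classical solution with $0<u<1$ for $t>0$. An {\it entire solution} is one that solves the PDE on $\bbR\times\bbR^d$. Following Zlato\v s \cite{ZlaProp}, for $\eps\in(0,\frac12)$ we let
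\[
L_{u,\eps}(t):=\inf\big\{L>0 : \{u(t,\cdot)\ge\eps\}\subseteq B_L(\{u(t,\cdot)\ge1-\eps\})\big\},
\]
with $B_L(S)$ the $L$-neighborhood of $S$ and $\inf\emptyset=\infty$. Then $u$ has {\it bounded width} if $\limsup_{t\to\infty}L_{u,\eps}(t)<\infty$ for each $\eps\in(0,\frac12)$. For entire solutions we require $\sup_{t\in\bbR}L_{u,\eps}(t)<\infty$ instead.

Monotonicity in time for \eqref{1.1} was studied by Grenier and Hamel \cite{GH}, who were motivated by a question from medical imaging. They assumed that $b$ is non-increasing in $w$, that the local oscillations of $A$ and $a$ vanish as $|x|\to\infty$, and that $u_0$ either has Gaussian decay or is comparable to an exponential $e^{-c|x|}$ at infinity. They proved that for each $\eps>0$ one has $u_t>0$ on the set $\{u\ge\eps\}$ after some time $T_\eps$, and they conjectured that
\begin{equation}\label{1.2}
u_t(t,\cdot)>0 \text{ on $\bbR^d$ for all large enough $t$.}
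\end{equation}
They obtained \eqref{1.2} when $d=1$, the equation is homogeneous near $\pm\infty$, and $f$ is linear there for small $u$. Other monotonicity results concern transition fronts between stable states \cite{BH}, and the sets $\{\eps\le u\le1-\eps\}$ for ignition and related reactions \cite{ZlaProp}. For concave homogeneous reactions there is a description of all entire solutions \cite{HN,GWZ}, but nothing similar is available in general media.

As for widths, Zlato\v s \cite{ZlaProp} proved that typical solutions for general ignition reactions have bounded width when $d\le3$, and that this can fail when $d\ge4$. His results require the state 0 to be stable or weakly unstable, which excludes KPP reactions. For these (with $A\equiv I$), the relevant quantity is the top of the spectrum of $\Delta+a(x)$,
\begin{equation}\label{1.3}
\la_0:=\sup_{0\neq\xi\in H^1(\bbR^d)}\frac{\int (a\xi^2-|\nabla\xi|^2)dx}{\int\xi^2dx}\in[a_-,a_+].
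\end{equation}
When $d=1$, transition fronts exist if $\la_0<2a_-$ \cite{ZlaInhomog}, while they need not exist if $\la_0>2a_-$ \cite{NRRZ}. See also \cite{NR} for almost periodic media and \cite{CDS} for random ones. When $d\ge2$, the results in \cite{ZlaInhomog,AHLTZ} require $a$ to be constant or periodic. We know of no bounded width result for general KPP reactions in several dimensions.

Here we prove \eqref{1.2}, without most of the hypotheses of \cite{GH}, and we show that $\la_0<2a_-$ implies bounded width in every dimension. Our starting point is the method which Zlato\v s \cite{ZlaInhomog} and Lim and Zlato\v s \cite{LZ} used to construct one-dimensional fronts. They consider the linearization $v_t=\calA v+a(x)v$ (with a non-local operator in place of $\calA$ in \cite{LZ}) and its {\it separated solutions}
\begin{equation}\label{1.4}
v(t,x)=e^{\la t}\phi(x),\qquad \calA\phi+a(x)\phi=\la\phi,\qquad\phi>0.
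\end{equation}
They show that a suitable concave function $h(v)$ is a sub-solution of the non-linear PDE, provided $\log\phi$ does not vary too quickly. For $\calA=\Delta$, the condition is
\begin{equation}\label{1.5}
|\nabla\log\phi|^2\le\alpha a(x)\qquad\text{for some $\alpha<1$.}
\end{equation}
In \cite{LZ} the corresponding estimate is not obtained directly. Instead, $\phi$ is compared with a regularization whose logarithmic derivative can be bounded. We will borrow this step as well.

Three obstacles arise when this method is applied to our questions. The first is that a solution of the Cauchy problem is not close to any single function \eqref{1.4}. We show that it does resemble one, locally and in a limiting medium, wherever $u$ is small and $u_t/u$ is nearly minimal (Lemma \ref{L.2.2}). The second is that \eqref{1.2} also involves values arbitrarily close to 1. There we use the linearization at 1, with a concave function of $1-u$ as a barrier. The third is that the proof of \eqref{1.5} for $\la<2a_-$ relies on a Riccati ODE, and so on $d=1$. We use instead that $\log\phi$ lies within a bounded distance of a function with the right gradient bound. A weighted $L^p$ estimate then yields a function $V\asymp v^{1+\si}$ which is a strict super-solution of the linearized PDE (Lemma \ref{L.4.1}). The function $v-MV$ can then play the role of $h(v)$ for all $\la<2a_-$ and all $d$.

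Our first result is the following.

\begin{theorem}\label{T.1.1}
Assume (A), (F1), and (F2).

(i) For each $\eps>0$ there are $T_\eps,m_\eps>0$, independent of $u_0$, such that each solution of \eqref{1.1} satisfies
\[
u_t(t,x)\ge m_\eps u(t,x)\qquad\text{whenever $t\ge T_\eps$ and $u(t,x)\le1-\eps$.}
\]
In particular, each entire solution $0<u<1$ has $u_t>0$ on $\bbR\times\bbR^d$.

(ii) If also (F3) holds and $\limsup_{|x|\to\infty}u_0(x)<1$, then there are $T,m>0$ such that
\[
u_t\ge m\,u(1-u)>0\qquad\text{on $[T,\infty)\times\bbR^d$.}
\]
\end{theorem}

{\it Remarks.} 1. The hypotheses in \cite{GH} imply (A), (F1)--(F3), and $\lim_{|x|\to\infty}u_0(x)=0$. So (ii) proves the conjecture of Grenier and Hamel.
\smallskip

2. Some condition on $u_0$ is needed in (ii). If $A\equiv I$ and $1-u_0$ is compactly supported, then \eqref{2.1} below shows that for each $t>0$ we have $u(t+1,x)<u(t,x)$ for all large $|x|$.
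\smallskip

For our second result we let $A\equiv I$ and assume that
\begin{equation}\label{1.6}
|f(x,u)-a(x)u|\le Ku^{1+\ga}\qquad\text{on $\bbR^d\times[0,1]$.}
\end{equation}
We consider initial data such that
\begin{equation}\label{1.7}
\inf_{y\in\supp u_0}\int_{B_{R_0}(y)}u_0(x)dx>0\qquad\text{for some $R_0<\infty$.}
\end{equation}
These include all compactly supported data. They also include all front-like data, which vanish on a half-space $\{x\cdot e\ge c\}$ and have $\liminf_{x\cdot e\to-\infty}u_0(x)>0$.

\begin{theorem}\label{T.1.2}
Let $d\ge1$ and $A\equiv I$, and assume (F1), (F2), and \eqref{1.6}.

(i) If $u_0$ satisfies \eqref{1.7}, then for each $\la<2a_-$ there are $T,\de>0$ such that
\[
u_t(t,x)\ge\la u(t,x)\qquad\text{whenever $t\ge T$ and $u(t,x)\le\de$.}
\]

(ii) If $\la_0<2a_-$ and $u_0$ satisfies \eqref{1.7}, then $u$ has bounded width.

(iii) If $f$ is KPP, $\la\in(\la_0,2a_-)$, and $v$ is any function as in \eqref{1.4}, then there is an entire solution $u$ with bounded width such that
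\begin{equation}\label{1.8}
h(v)\le u\le\min\{v,1\}.
\end{equation}
Here $h:(0,\infty)\to(0,1)$ is non-decreasing, with $\lim_{r\to0}r^{-1}h(r)=1$ and $\lim_{r\to\infty}h(r)=1$.
\end{theorem}

{\it Remarks.} 1. We have $\la_0<2a_-$ whenever $a_+<2a_-$. Functions $\phi$ as in \eqref{1.4} exist for each $\la>\la_0$: solve the equation on large balls with boundary value 1, normalize at the origin, and pass to a limit using the Harnack inequality.
\smallskip

2. The constant $2a_-$ in (i) is optimal. If $f=u(1-u)$ and $u_0=\chi_{\{x_1<0\}}$, then $u$ converges in a moving frame to the traveling front with speed 2 \cite{KPP}, for which $u_t/u\to2$ as $u\to0$.
\smallskip

3. The factor 2 in (ii) is optimal in every dimension. This is a consequence of \cite{NRRZ}, as indicated in \cite{ZlaProp}. Let $0\le p\in C_c^\infty(\bbR)$ be such that the top of the spectrum of $\partial_{xx}+1+p$ exceeds 2. Note that $\max p$ can be arbitrarily close to 1. By \cite{NRRZ}, each entire solution $0<U<1$ of $U_t=U_{xx}+(1+p)U(1-U)$ has $\lim_{t\to-\infty}\sup_xU(t,x)=0$. Now let $f=a(x)u(1-u)$ with $a(x)=1+\sum_{n\ge n_0}p(x_1-n^2)$ and $n_0$ large, and let $u_0=\chi_{\{x_1<0\}}$. If $u(t_n,n^2e_1)=\frac12$, then a subsequence of the corresponding shifts of $u$ converges to such a $U$. Since $\sup_xU(t,x)=\frac12$ for some $t$, we get $\limsup_{t\to\infty}L_{u,1/4}(t)=\infty$.
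\smallskip

4. Part (iii) extends the existence result in \cite{ZlaInhomog} to all dimensions, with the same range of $\la$. For $d\ge2$ we do not claim that these solutions are transition fronts in the stronger sense of \cite{BH}. Such fronts need not exist even for ignition reactions \cite{ZlaProp}.
\smallskip

Theorem \ref{T.1.1} is proved in Sections \ref{S2} and \ref{S3}, and Theorem \ref{T.1.2} in Sections \ref{S4} and \ref{S5}. Two estimates used along the way, Lemmas \ref{L.2.1} and \ref{L.4.1}, are established in Sections \ref{S6} and \ref{S7}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T.1.1}(i) (Monotonicity Away From 1)}\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let us first collect the standard facts that we will use. Below, $w$ stands for either $u$ or $1-u$. Then $w_t=\calA w+F(x,w)$, with $F(x,w)$ equal to $f(x,w)$ or $-f(x,1-w)$, and $|F(x,w)|\le Kw$.

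By Schauder estimates, solutions of \eqref{1.1} are uniformly bounded in $C^{1+\ga/2,2+\ga}([1,\infty)\times\bbR^d)$. So if $u_n$ are solutions and $t_n\to\infty$, then a subsequence of $u_n(t_n+\cdot,x_n+\cdot)$ converges in $C^{1,2}_{\rm loc}$ to an entire solution of a {\it limit equation}. The coefficients of that equation are locally uniform limits of shifts of $A$ and $f$, and they again satisfy (A), (F1), and (F2).

The kernel of $P_s:=e^{s\calA}$ lies between $C^{-1}s^{-d/2}e^{-C|x-y|^2/s}$ and $Cs^{-d/2}e^{-|x-y|^2/(Cs)}$ for some $C=C(d,K)$ \cite{Aronson}. The comparison principle gives
\begin{equation}\label{2.1}
e^{-Ks}P_s[w(t,\cdot)]\le w(t+s,\cdot)\le e^{Ks}P_s[w(t,\cdot)].
\end{equation}

We use the Harnack inequality \cite{Moser,AS} in the following form. There is $C_*=C_*(d,K)>0$ such that if $z\ge0$ is a continuous strong solution of $|z_t-\calA z|\le Nz$ on the cylinder $Q_r(t,x):=(t-2r^2,t]\times B_{2r}(x)$, then
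\begin{equation}\label{2.2}
z(s,y)\le z(t,x)\exp\left[C_*\left(1+Nr^2+\frac{|x-y|^2}{t-s}\right)\right]\quad\text{for $(s,y)\in[t-r^2,t)\times B_r(x)$.}
\end{equation}
Using \eqref{2.2} for negative times, and then \eqref{2.1} and $w_n\le1$, we find that if $t_n\to\infty$, then
\begin{equation}\label{2.3}
w_n(t_n,x_n)\to0\quad\Longrightarrow\quad w_n(t_n+\cdot,x_n+\cdot)\to0\text{ locally uniformly on $\bbR\times\bbR^d$.}
\end{equation}

Finally, interior $L^p$ estimates for difference quotients in time show that $w_t$ is a strong solution of
\begin{equation}\label{2.4}
|(w_t)_t-\calA w_t|\le K|w_t|,\qquad\text{with}\quad (w_t)_t-\calA w_t=F_w(x,w)w_t\ \text{ where $w<\theta$.}
\end{equation}

We will need the following one-sided bound, which is proved in Section \ref{S6}.

\begin{lemma}\label{L.2.1}
There is $C_0=C_0(d,K)$ such that each solution of \eqref{1.1} satisfies $u_t\ge-C_0u$ on $[1,\infty)\times\bbR^d$.
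\end{lemma}

The next lemma connects general solutions with those in \eqref{1.4}. It is related to the fact that minimal positive ancient solutions of linear equations are separated \cite{KT,LinZhang}, although we do not use that fact.

\begin{lemma}\label{L.2.2}
Let $u_n$ solve \eqref{1.1}, and let either $w_n=u_n$ for all $n$ or $w_n=1-u_n$ for all $n$. Assume that $t_n\to\infty$ and $w_n(t_n,x_n)\to0$, and define
\[
v_n(t,x):=\frac{w_n(t_n+t,x_n+x)}{w_n(t_n,x_n)},\qquad q_n:=\frac{(v_n)_t}{v_n}.
\]
Assume also that $q_n(0,0)\to\la\in\bbR$, and that for one choice of the sign and each compact $E\subseteq\bbR\times\bbR^d$ we have
\begin{equation}\label{2.5}
\liminf_{n\to\infty}\,\inf_E\,\pm(q_n-\la)\ge0.
\end{equation}
Then $v_n(t,0)\to e^{\la t}$ for each $t\le0$. If $w_n=u_n$, then also $\la\ge a_-$.
\end{lemma}

\begin{proof}
Fix $r,\eta>0$ and let $z_n:=\pm[(v_n)_t-\la v_n]+2\eta v_n$. For all large $n$ we have $z_n\ge\eta v_n$ on $Q_r(0,0)$ and $z_n(0,0)\le3\eta$. If $\calA_n$ is $\calA$ shifted by $x_n$, then \eqref{2.3} and \eqref{2.4} give on $Q_r(0,0)$,
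\[
(z_n)_t-\calA_nz_n=F_wz_n+(2\eta\mp\la)\left(\frac Fw-F_w\right)v_n,
\]
where $F_w$ and $F/w$ are evaluated along the shifted $w_n$. By \eqref{2.3} and (F2), their difference tends to 0 uniformly on $Q_r(0,0)$. So the right-hand side has absolute value at most $(K+1)z_n$ for large $n$. Applying \eqref{2.2} to $z_n$ and $v_n$, we obtain for these $n$,
\[
|(v_n)_t-\la v_n|(t,x)\le3\eta\exp\left[C_*\left(1+(K+1)r^2+\frac{|x|^2}{|t|}\right)\right]\qquad\text{on $[-r^2,0)\times B_r(0)$.}
\]
Since $r$ and $\eta$ were arbitrary, $(v_n)_t-\la v_n\to0$ locally uniformly on $(-\infty,0)\times\bbR^d$, and also uniformly on each segment $[-T,0)\times\{0\}$. The latter and $v_n(0,0)=1$ prove the first claim.

Now let $w_n=u_n$. The $v_n$ are locally bounded on $(-\infty,0)\times\bbR^d$ by \eqref{2.2}. So by interior estimates, a subsequence converges there to a solution $v\ge0$ of $v_t=\tilde\calA v+\tilde av$, where $\tilde\calA$ and $\tilde a\ge a_-$ come from a limit equation. We have shown that $v=e^{\la t}\phi(x)$ with $\phi(0)=1$. Hence $\tilde\calA\phi+\tilde a\phi=\la\phi$ and $\phi>0$. Multiplying this equation by $\xi^2/\phi$, with $\xi\in C_c^\infty(\bbR^d)$, and integrating by parts gives
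\begin{equation}\label{2.6}
(a_--\la)\int\xi^2dx\le\int\tilde A\nabla\log\phi\cdot(2\xi\nabla\xi-\xi^2\nabla\log\phi)dx\le K\int|\nabla\xi|^2dx.
\end{equation}
Dilating $\xi$ now yields $\la\ge a_-$.
\end{proof}

For a family $\calF$ of solutions of \eqref{1.1}, let
\[
q_\calF:=\lim_{\de\searrow0}\,\inf\left\{\frac{u_t(t,x)}{u(t,x)}:u\in\calF,\ t\ge\de^{-1},\ u(t,x)\le\de\right\}.
\]

\begin{corollary}\label{C.2.3}
We have $q_\calF\ge a_-$. Moreover, $q_\calF\ge\la$ provided
\begin{equation}\label{2.7}
\liminf_{n\to\infty}\frac{u_n(t_n+1,x_n)}{u_n(t_n,x_n)}\ge e^\la\qquad\text{whenever $u_n\in\calF$, $t_n\to\infty$, and $u_n(t_n,x_n)\to0$.}
\end{equation}
\end{corollary}

\begin{proof}
We can assume $q_\calF<\infty$, so $q_\calF\in\bbR$ by Lemma \ref{L.2.1}. Pick $u_n\in\calF$ and $(t_n,x_n)$ with $t_n\to\infty$, $u_n(t_n,x_n)\to0$, and $(\log u_n)_t(t_n,x_n)\to q_\calF$. By \eqref{2.3} and the definition of $q_\calF$, \eqref{2.5} holds with the plus sign and with $q_\calF$ in place of $\la$. Lemma \ref{L.2.2} now gives $q_\calF\ge a_-$, as well as $u_n(t_n,x_n)/u_n(t_n-1,x_n)\to e^{q_\calF}$. The second claim follows from \eqref{2.7} at the points $(t_n-1,x_n)$.
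\end{proof}

We also need a uniform version of the well-known hair-trigger effect \cite{AW,BHN}, and include its short proof.

\begin{lemma}\label{L.2.4}
For any $\de,\eps>0$ there is $\tau$ such that if $u$ solves \eqref{1.1}, $t\ge1$, and $u(t,x)\ge\de$, then $u(s,x)>1-\eps$ for all $s\ge t+\tau$.
\end{lemma}

\begin{proof}
Otherwise there are solutions with $u_n(t_n,x_n)\ge\de$ and $u_n(s_n,x_n)\le1-\eps$, where $t_n\ge1$ and $s_n-t_n\to\infty$. Let $U$ be a subsequential limit of $u_n(s_n+\cdot,x_n+\cdot)$. Choose $R$ so that the principal Dirichlet eigenvalue of $-\calA$ on each ball of radius $R$ is at most $\frac\ka4$.

Fix $y\in\bbR^d$ and let $\varphi_n$ be the principal eigenfunction on $B_R(x_n+y)$, with maximum 1. The uniform gradient bound and \eqref{2.1} give $u_n(t_n+1,\cdot)\ge c$ on this ball, with $c>0$ independent of $n$. By (F1), $\min\{ce^{\ka(t-t_n-1)/4},\frac12\}\varphi_n$ is a sub-solution there, so it stays below $u_n$ for $t\ge t_n+1$. Hence $\sup_{B_R(y)}U(t,\cdot)\ge\frac12$ for all $(t,y)$, and then $\inf U>0$ by \eqref{2.2}. Comparison with the ODE $U'=\ka U(1-U)$ now gives $U\equiv1$, contradicting $U(0,0)\le1-\eps$.
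\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1}(i)]
Since $f_u(x,1)\le-\ka$, we can decrease $\theta$ so that $f_u\le-\frac\ka2$ for $u\in[1-\theta,1]$. Corollary \ref{C.2.3}, with $\calF$ the set of all solutions, gives $\de\in(0,\theta)$ such that
\begin{equation}\label{2.8}
u_t\ge\tfrac\ka2u\qquad\text{whenever $t\ge\de^{-1}$ and $u\le\de$.}
\end{equation}
If the claim fails for some $\eps$, then there are solutions $u_n$ and points with $t_n\to\infty$, $u_n(t_n,x_n)\in[\de,1-\eps]$, and $\limsup_n(u_n)_t(t_n,x_n)\le0$. After shifting, we obtain an entire solution $0<U<1$ of a limit equation such that $U_t(0,0)\le0$, while $U_t>0$ wherever $U<\de$. We will rule this out by sliding in time, as in \cite{BH,GH}.

Let $U^\tau:=U(\cdot+\tau,\cdot)$ for $\tau>0$. We claim that if $U^\tau\ge U$ fails somewhere, then there is a point at which
\begin{equation}\label{2.9}
U^\tau<U,\qquad U^\tau\le1-\theta,\qquad\text{and}\qquad U\ge\de.
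\end{equation}
Indeed, if the first two inequalities never hold together, then $D:=U-U^\tau$ satisfies $D_t\le\tilde\calA D-\frac\ka2D$ on $\{D>0\}$. The maximum principle then gives $D(t,\cdot)\le e^{-\ka(t-s)/2}$ for all $s<t$, and so $D\le0$. The third inequality follows from the first, because $U(\cdot,x)$ cannot decrease through any level below $\de$.

By Lemma \ref{L.2.4} for the limit equation, \eqref{2.9} is impossible for large $\tau$. So
\[
\tau_*:=\inf\{\tau>0:U^{\tau'}\ge U\text{ for all }\tau'\ge\tau\}<\infty.
\]
If $\tau_*>0$, then \eqref{2.9} holds for some $\tau_n\to\tau_*$ at some points $(s_n,y_n)$. A subsequential limit $W$ of $U(s_n+\cdot,y_n+\cdot)$ then satisfies $W^{\tau_*}\ge W$ and $W^{\tau_*}(0,0)=W(0,0)\in[\de,1-\theta]$. The strong maximum principle yields $W(-j\tau_*,0)=W(0,0)$ for all integers $j\ge1$, which contradicts Lemma \ref{L.2.4}.

Therefore $\tau_*=0$ and $U_t\ge0$. Then $U_t(0,0)=0$, so \eqref{2.4} and \eqref{2.2} show that $U_t\equiv0$ for $t\le0$. This again contradicts Lemma \ref{L.2.4}, and the first claim is proved. The second follows by applying the first to time shifts of an entire solution.
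\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T.1.1}(ii) (Monotonicity Near 1)}\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $w:=1-u$, which solves
\begin{equation}\label{3.1}
w_t=\calA w-b(x,w)w.
\end{equation}
In view of part (i), it suffices to find $m,\eta>0$ such that $w_t\le-mw$ whenever $t\ge\eta^{-1}$ and $w\le\eta$. We first prove a discrete-time version of this. In \cite{GH}, a time shift of $w$ is compared with a multiple of $w$. We will compare it with a concave function of $w$ instead.

Let $M:=2K(\ka\ga)^{-1}$ and $h(r):=\frac12(r-Mr^{1+\ga})$, and choose $\eps\in(0,\theta)$ so that $h'>0$ on $[0,\eps]$. For $r\in(0,\eps]$ we have $0<h(r)\le\frac r2$ and $b(x,r)\ge\frac\ka2$, as well as
\[
rh'(r)=h(r)-\tfrac12M\ga r^{1+\ga}\le(1-M\ga r^\ga)h(r).
\]
So (F3) gives
\[
rh'(r)b(x,r)\le[b(x,r)-Kr^\ga]h(r)\le b(x,h(r))h(r).
\]
Since $h''<0$, on the set $\{w<\eps\}$ we obtain
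\[
h(w)_t-\calA h(w)=-wh'(w)b(x,w)-h''(w)A\nabla w\cdot\nabla w\ge-b(x,h(w))h(w).
\]
That is, $h(w)$ is a super-solution of \eqref{3.1} there.

The hypothesis on $u_0$ and \eqref{2.1} show that $\eps':=\min\{\eps,\inf_xw(1,x)\}>0$. By Lemma \ref{L.2.4}, there is $\tau\ge2$ such that $w(t+\tau,x)<h(\eps')$ whenever $t\ge1$ and $w(t,x)\le\eps$. In particular, $w(\cdot+\tau,\cdot)<h(w)$ on the boundary of the open set $\{t>1,\ w<\eps\}$. Both functions are bounded, so the comparison principle on this set yields
\begin{equation}\label{3.2}
w(t+\tau,x)\le h(w(t,x))\le\tfrac12w(t,x)\qquad\text{whenever $t\ge1$ and $w(t,x)\le\eps$.}
\end{equation}

Now let $t\ge\tau+3$ and $w(t,x)\le\eps$. From \eqref{3.2} and \eqref{2.2} we have $w\le Cw(t,x)$ on $[t-1,t+1]\times B_1(x)$, with $C$ independent of $(t,x)$. Interior $L^p$ estimates, applied first to \eqref{3.1} and then to \eqref{2.4}, give $|w_t(t,x)|\le C'w(t,x)$. Since also $\lim_{t\to\infty}w(t,0)=0$ by Lemma \ref{L.2.4}, we see that
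\[
\bar q:=\lim_{\eta\searrow0}\,\sup\left\{\frac{w_t(t,x)}{w(t,x)}:t\ge\eta^{-1},\ w(t,x)\le\eta\right\}
\]
is a real number. Pick $(t_n,x_n)$ with $t_n\to\infty$, $w(t_n,x_n)\to0$, and $(\log w)_t(t_n,x_n)\to\bar q$. By \eqref{2.3}, Lemma \ref{L.2.2} applies with the minus sign and $\la=\bar q$. Together with \eqref{3.2} at the points $(t_n-\tau,x_n)$, it gives
\[
e^{-\bar q\tau}=\lim_{n\to\infty}\frac{w(t_n-\tau,x_n)}{w(t_n,x_n)}\ge2.
\]
Hence $\bar q<0$, which completes the proof of Theorem \ref{T.1.1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T.1.2}(i) (The Growth Rate of Small Values)}\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next we have $\calA=\Delta$. The following lemma replaces \eqref{1.5}, and its proof appears in Section \ref{S7}.

\begin{lemma}\label{L.4.1}
Let $\|a\|_{C^\ga}<\infty$ and $a\ge a_->0$, and let $\phi>0$ solve $\Delta\phi+a\phi=\la\phi$ on $\bbR^d$. If $\si\in(0,1)$ and $(2+\si)\la<4a_-$, then there are $\psi\in C^2(\bbR^d)$ and $C\ge1$ such that $v:=e^{\la t}\phi$ and $V:=e^{(1+\si)\la t}\psi$ satisfy
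\begin{equation}\label{4.1}
V_t-\Delta V-aV=v^{1+\si}\qquad\text{and}\qquad C^{-1}v^{1+\si}\le V\le Cv^{1+\si}.
\end{equation}
\end{lemma}

Fix $\la\in(0,2a_-)$, and then $\si\in(0,\ga]$ with $(2+\si)\la<4a_-$. For $\nu>0$ let
\[
D_\nu(t,x):=\left(e^\la-\frac{u(t+1,x)}{u(t,x)}\right)u(t,x)^{-\nu}.
\]
We will prove that
\begin{equation}\label{4.2}
\sup_{[1,\infty)\times\bbR^d}D_\nu<\infty\qquad\text{for some $\nu>0$.}
\end{equation}
In other words, $u(t+1,\cdot)$ lies above the concave function $e^\la u-Mu^{1+\nu}$ of $u(t,\cdot)$, for some $M$ and all $t\ge1$. This implies \eqref{2.7} for $\calF=\{u\}$. Since $\la<2a_-$ is arbitrary, Corollary \ref{C.2.3} will then give $q_{\{u\}}\ge2a_-$, which is Theorem \ref{T.1.2}(i).

First note that $D_\nu$ is bounded above on $[1,T]\times\bbR^d$ for each $T<\infty$. Indeed, if $\rho:=\dist(x,\supp u_0)$, then \eqref{2.1} and \eqref{1.7} give for $t\in[1,T+1]$,
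\[
C_T^{-1}e^{-(\rho+R_0)^2/(4t)}\le u(t,x)\le C_T(1+\rho)^de^{-\rho^2/(4t)}.
\]
So uniformly in $t\in[1,T]$, we have $D_\nu<0$ when $\rho$ is large, while $u$ is bounded away from 0 when $\rho$ is bounded.

Assume now that \eqref{4.2} fails. Given $n\ge1$, take $T$ so large that the supremum of $D_{\si/n}$ over $[1,T]\times\bbR^d$ exceeds both $2n^2$ and twice its supremum over $[1,n]\times\bbR^d$. Picking a point where the former supremum is almost attained, we get $(t_n,x_n)$ with $t_n>n$,
\begin{equation}\label{4.3}
D_{\si/n}(t_n,x_n)\ge n^2,\qquad\text{and}\qquad D_{\si/n}\le(1+n^{-2})D_{\si/n}(t_n,x_n)\ \text{ on $[1,t_n]\times\bbR^d$.}
\end{equation}
Let
\[
\de_n:=u(t_n,x_n),\qquad v_n:=\de_n^{-1}u(t_n+\cdot,x_n+\cdot),\qquad\Lambda_n:=v_n(1,0),\qquad\eps_n:=e^\la-\Lambda_n.
\]
The first inequality in \eqref{4.3} shows that $\eps_n\in(0,e^\la)$ and
\begin{equation}\label{4.4}
\de_n^\ga\le\de_n^{\si/n}\le n^{-2}\eps_n,
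\end{equation}
so $\de_n\to0$. By \eqref{2.2}, the $\Lambda_n$ are bounded away from 0, and the $v_n$ are locally bounded on $(-\infty,1)\times\bbR^d$ because $\Lambda_n<e^\la$. Along a subsequence we therefore have $\Lambda_n\to e^\mu$ with $\mu\le\la$, and $a(x_n+\cdot)\to\tilde a\ge a_-$ locally uniformly. We can also assume that $v_n\to v\ge0$ locally uniformly on $(-\infty,1)\times\bbR^d$, where $v_t=\Delta v+\tilde av$ and $v(0,0)=1$.

Our next goal is to bound $v$ by a separated solution. Let
\[
g_n(t,x):=v_n(t+1,x)-\Lambda_nv_n(t,x).
\]
Then $g_n(0,0)=0$, and the second inequality in \eqref{4.3} becomes
\begin{equation}\label{4.5}
-g_n\le\eps_n\big[(1+n^{-2})v_n^{\si/n}-1\big]v_n\qquad\text{on $[1-t_n,0]\times\bbR^d$.}
\end{equation}
Write $f_n(x,r):=\de_n^{-1}f(x_n+x,\de_nr)$. On any compact subset of $(-\infty,0]\times\bbR^d$ and for large $n$,
\[
(g_n)_t-\Delta g_n=\big[f_n(x,v_n(t+1,x))-f_n(x,\Lambda_nv_n)\big]+\big[f_n(x,\Lambda_nv_n)-\Lambda_nf_n(x,v_n)\big].
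\]
By \eqref{2.3} and (F2), the first bracket equals $c_ng_n$, with $c_n\to\tilde a$ locally uniformly. The second is $O(\de_n^\ga)$ by \eqref{1.6}. Thus
\begin{equation}\label{4.6}
(g_n)_t-\Delta g_n=c_ng_n+O(\de_n^\ga)\qquad\text{locally uniformly on $(-\infty,0]\times\bbR^d$.}
\end{equation}
Fix $r,\eta>0$. By \eqref{4.5} and \eqref{4.6}, for large $n$ the function $z:=g_n+2\eta$ satisfies $z\ge\eta$ and $|z_t-\Delta z|\le(3K+1)z$ on $Q_r(0,0)$, and $z(0,0)=2\eta$. Applying \eqref{2.2}, and taking $n\to\infty$ and then $\eta\to0$, we find that $g_n\to0$ on $(-\infty,0)\times\bbR^d$. So $e^{-\mu t}v$ is 1-periodic in $t\in(-\infty,1)$, and
\[
\phi(x):=\int_{-1}^0e^{-\mu t}v(t,x)dt
\]
solves $\Delta\phi+\tilde a\phi=\mu\phi$. It is positive because $v(0,0)=1$. For $t\le0$ and $s\in(t,t+1)$ we have $v(t,x)\le Cv(s,x)$ by \eqref{2.2}, so integration in $s$ yields
\begin{equation}\label{4.7}
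v\le C'e^{\mu t}\phi\qquad\text{on $(-\infty,0]\times\bbR^d$.}
\end{equation}

Consider now
\[
\zeta_n:=v_n-n\eps_n^{-1}g_n,
\]
so that $\zeta_n(0,0)=1$. From \eqref{4.5} and the inequality $1+n(X-1)\le X^n$ for $X=v_n^{\si/n}$ we get
\begin{equation}\label{4.8}
\zeta_n\le v_n^{1+\si}+n^{-1}v_n^{1+\si/n}=v^{1+\si}+o(1),
\end{equation}
while \eqref{4.4}, \eqref{4.6}, and the equation for $v_n$ give
\begin{equation}\label{4.9}
(\zeta_n)_t-\Delta\zeta_n-c_n\zeta_n=o(1).
\end{equation}
Both errors are locally uniform on $(-\infty,0]\times\bbR^d$.

Since $(2+\si)\mu<4a_-$, Lemma \ref{L.4.1} applies to $\tilde a,\phi,\mu$. Together with \eqref{4.7}, it provides $\beta>0$ and a function $V>0$ (a multiple of the one in the lemma) such that
\[
V_t-\Delta V-\tilde aV\ge\beta V\qquad\text{and}\qquad V\ge v^{1+\si}\qquad\text{on $(-\infty,0]\times\bbR^d$.}
\]
The elliptic Harnack inequality gives $\phi(x)^{1+\si}\le Be^{B|x|}$ for some $B>0$. Let $Z:=\exp(B't+2B\sqrt{1+|x|^2})$, with $B'$ so large that $Z_t>\Delta Z+\tilde aZ$. Choose $T$ large and $\eta>0$ small so that
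\[
W:=e^{-\beta(t+T)}V+\eta Z
\]
has $W(0,0)<1$. Then $W_t>\Delta W+\tilde aW$. For large enough $R$ we also have $W>v^{1+\si}$ on the parabolic boundary of $[-T,0]\times\overline{B_R(0)}$. Both inequalities are strict and this cylinder is compact. So \eqref{4.8}, \eqref{4.9}, $c_n\to\tilde a$, and the comparison principle give $\zeta_n\le W$ on it for all large $n$ in our subsequence. But $\zeta_n(0,0)=1>W(0,0)$. This contradiction proves \eqref{4.2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T.1.2}(ii,iii) (Bounded Width and Entire Solutions)}\label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next lemma shows that small values can only grow at a rate above $\la_0$ if there are larger values nearby.

\begin{lemma}\label{L.5.1}
Let $\la>\la_0$, $\de>0$, and $\eps\in(0,\frac12)$. There are $\tau,\ell<\infty$ such that if $u$ solves \eqref{1.1}, $t\ge1$, and $u_t(t,\cdot)\ge\la u(t,\cdot)$ on $\{u(t,\cdot)\le\de\}$, then $L_{u,\eps}(t+\tau)\le\ell$.
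\end{lemma}

\begin{proof}
Let $\eta:=\frac13(\la-\la_0)$ and decrease $\de$ so that $K\de^\ga\le\eta$. Assume that $u(t,\cdot)\le\de$ on some ball $B_R(y)$. Then \eqref{1.6} gives $\Delta u+au\ge(\la_0+2\eta)u$ on this ball at time $t$. We multiply this by $\xi^2u$, where
\[
\xi(x):=\big(e^{-\sqrt\eta|x-y|}-e^{-\sqrt\eta R}\big)_+.
\]
Integration by parts and \eqref{1.3} yield
\[
(\la_0+2\eta)\int\xi^2u^2dx\le\int\big[a\xi^2u^2-|\nabla(\xi u)|^2+|\nabla\xi|^2u^2\big]dx\le\int\big[\la_0\xi^2+|\nabla\xi|^2\big]u^2dx.
\]
On $B_R(y)$ we have $|\nabla\xi|^2=\eta(\xi+e^{-\sqrt\eta R})^2\le\eta(\frac32\xi^2+3e^{-2\sqrt\eta R})$, so
\[
\int\xi^2u^2dx\le6|B_R|e^{-2\sqrt\eta R}.
\]
The right-hand side vanishes as $R\to\infty$, and $\nabla u$ is uniformly bounded. Hence for each $\eps'>0$ there is $R(\eps')$, independent of $u,t,y$, such that
\begin{equation}\label{5.1}
u(t,y)\ge\eps'\quad\Longrightarrow\quad u(t,y')>\de\ \text{ for some $y'\in B_{R(\eps')}(y)$.}
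\end{equation}

Let $\tau>0$ be from Lemma \ref{L.2.4} and $\eps':=\frac13\eps e^{-K\tau}$. Choose $R_1$ so that the heat kernel at time $\tau$ has mass at most $\eps'$ outside $B_{R_1}(0)$. If $u(t+\tau,x)\ge\eps$, then \eqref{2.1} shows that $u(t,y)\ge\eps'$ for some $y\in B_{R_1}(x)$. The point $y'$ from \eqref{5.1} then has $u(t+\tau,y')>1-\eps$. So we can take $\ell:=R_1+R(\eps')$.
\end{proof}

Theorem \ref{T.1.2}(ii) now follows from part (i) with any $\la\in(\la_0,2a_-)$, and we turn to part (iii). Pick $\si\in(0,\ga]$ with $(2+\si)\la<4a_-$, let $V$ and $C$ be from Lemma \ref{L.4.1}, and define
\[
M:=\max\{K,C\},\qquad\underline u:=v-MV.
\]
Wherever $\underline u>0$, we have $v>v^{1+\si}$ and so $\underline u<v<1$. At these points \eqref{4.1} and \eqref{1.6} give
\[
\underline u_t-\Delta\underline u=a\underline u-Mv^{1+\si}\le a\underline u-K\underline u^{1+\ga}\le f(x,\underline u).
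\]
Thus $\max\{\underline u,0\}$ is a sub-solution. It lies below $\min\{v,1\}$, which is a super-solution because $f$ is KPP. The solutions which equal $\min\{v,1\}$ at the times $-n$ stay between these two functions. A subsequence of them therefore converges to an entire solution $0<u<1$ with
\begin{equation}\label{5.2}
v-MCv^{1+\si}\le u\le\min\{v,1\}.
\end{equation}

Let $h(r):=\inf\{u(t,x):v(t,x)\ge r\}$. This function is non-decreasing and satisfies \eqref{1.8}. For each $x$, the function $v(\cdot,x)$ increases from 0 to $\infty$, and $u_t>0$ by Theorem \ref{T.1.1}(i). So \eqref{5.2} gives $r-MCr^{1+\si}\le h(r)\le r$. In particular, $h>0$ and $\lim_{r\to0}r^{-1}h(r)=1$. If $v(t,x)\ge r>1$, then $u(t-\la^{-1}\log r,x)\ge h(1)$, so Lemma \ref{L.2.4} shows that $\lim_{r\to\infty}h(r)=1$.

Finally, \eqref{1.8} shows that $u(t+1,x)/u(t,x)\to e^\la$ uniformly as $u(t,x)\to0$. So if $\calF$ is the family of all time shifts of $u$, then $q_\calF\ge\la$ by Corollary \ref{C.2.3}. For any $\la'\in(\la_0,\la)$ there is hence $\de>0$ such that $u_t\ge\la'u$ at all points of $\bbR\times\bbR^d$ where $u\le\de$. Lemma \ref{L.5.1}, applied to the time shifts of $u$, now gives $\sup_{t\in\bbR}L_{u,\eps}(t)<\infty$ for each $\eps\in(0,\frac12)$. This completes the proof of Theorem \ref{T.1.2}.

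%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{L.2.1} (Lower Bound on the Time Derivative)}\label{S6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the heat equation, the lemma follows from the Li-Yau inequality \cite{LY}. Our proof uses only the Harnack inequality, applied to $u$ and to functions of the form $u_t+mu$. The same device is used for linear equations in \cite[Section 6.2]{LYD}.

Let $q:=u_t/u$, which is continuous on $(0,\infty)\times\bbR^d$. With $C_*$ from \eqref{2.2}, define
\[
H:=e^{2C_*},\qquad\eta:=\frac1{4H},\qquad N:=K\left(1+\frac4\eta\right),\qquad r(m):=\sqrt{\frac{\log(2H)}m}.
\]
Choose $C_0$ so large that
\[
Nr(C_0)^2\le1\qquad\text{and}\qquad\sum_{j\ge0}2\,r\big((1+\eta)^jC_0\big)^2\le\frac14.
\]
We claim that if $t\ge\frac12$ and $q(t,x)=-m\le-C_0$, then $q<-(1+\eta)m$ at some point of $Q_{r(m)}(t,x)$.

Assume this is not the case, and write $r:=r(m)$. Then $z:=u_t+(1+2\eta)mu$ satisfies $z\ge\eta mu$ on $Q_r(t,x)$. By \eqref{2.4} and $1+2\eta\le2$, we also have there
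\[
|z_t-\calA z|\le K|u_t|+2Kmu\le K(z+4mu)\le Nz.
\]
So \eqref{2.2} gives for $s\in[t-r^2,t)$,
\[
u_t(s,x)+mu(s,x)\le z(s,x)\le Hz(t,x)=2H\eta m\,u(t,x)=\frac m2u(t,x).
\]
This means that $e^{ms}[u(s,x)-\frac12u(t,x)]$ is non-increasing in $s\in[t-r^2,t]$. Hence
\[
u(t-r^2,x)>\tfrac12e^{mr^2}u(t,x)=Hu(t,x),
\]
which contradicts \eqref{2.2} for $u$. The claim follows.

Suppose now that $q(t_0,x_0)\le-C_0$ for some $t_0\ge1$. Repeated use of the claim yields points $(t_j,x_j)$ with $m_j:=-q(t_j,x_j)\ge(1+\eta)^jC_0$ and $(t_{j+1},x_{j+1})\in Q_{r(m_j)}(t_j,x_j)$. Our choice of $C_0$ ensures that $t_j\ge\frac34$ at each step. Since $\sum_jr(m_j)<\infty$, these points converge in $[\frac34,\infty)\times\bbR^d$. But $q(t_j,x_j)\to-\infty$, contradicting the continuity of $q$. This proves the lemma.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{L.4.1} (Estimate on Powers of $\phi$)}\label{S7}
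%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The computation in \eqref{2.6} shows that $\la\ge a_-$. The elliptic Harnack inequality and interior gradient estimates give $C_1$ such that
\begin{equation}\label{7.1}
|\nabla\log\phi|\le C_1\qquad\text{on $\bbR^d$.}
\end{equation}
Let $s:=\si/(2-\si)$, so that $(1+\si)(1+s)=1+3s$. The hypothesis $(2+\si)\la<4a_-$ is equivalent to $4s(\la-a_-)<\si\la$. We can therefore fix $k>0$ such that
\begin{equation}\label{7.2}
\la-a_-<k^2\qquad\text{and}\qquad4sk^2<\si\la.
\end{equation}
The constant in \eqref{7.1} may be much larger than $k$, but a bounded change of $\log\phi$ will reduce it to $k$.

\begin{lemma}\label{L.7.1}
There are $C_2<\infty$ and a Lipschitz function $S$ with $|\nabla S|\le k$ and $\log\phi-C_2\le S\le\log\phi$.
\end{lemma}

\begin{proof}
Choose $R>0$ with $k^2-k(d-1)R^{-1}>\la-a_-$, and let $C_2:=C_1R$. Fix $y\in\bbR^d$ and let $g(x):=\phi(y)e^{-C_2-k|x-y|}$. Then $g\le\phi$ on $\overline{B_R(y)}$ by \eqref{7.1}. Outside this ball we have $\Delta g>(\la-a_-)g$ and $\Delta\phi\le(\la-a_-)\phi$, so $g-\phi$ has no positive local maximum there. Since $g$ vanishes at infinity, it follows that $g\le\phi$ on $\bbR^d$. Thus $|\log\phi(x)-\log\phi(y)|\le C_2+k|x-y|$ for all $x,y$, and we can take
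\[
S(x):=\inf_{y\in\bbR^d}\big[\log\phi(y)+k|x-y|\big].\qedhere
\]
\end{proof}

Let $\Gamma(t,x,y)$ be the heat kernel of $\Delta+a$. It is symmetric in $(x,y)$, and with $a_+:=\sup a$ and $G_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ we have
\begin{equation}\label{7.3}
G_t(x-y)\le\Gamma(t,x,y)\le e^{a_+t}G_t(x-y).
\end{equation}
The function
\[
\Psi(t,x):=\int_{\bbR^d}\Gamma(t,x,y)\phi(y)^{1+\si}dy
\]
solves $\Psi_t=\Delta\Psi+a\Psi$ with $\Psi(0,\cdot)=\phi^{1+\si}$. Below, $C$ denotes various constants which do not depend on $(t,x)$. From \eqref{7.1} and \eqref{7.3} we obtain
\begin{equation}\label{7.4}
C^{-1}\phi^{1+\si}\le\Psi(t,\cdot)\le C\phi^{1+\si}\qquad\text{for $t\in[0,1]$.}
\end{equation}
For later times we use an exponentially weighted $L^p$ estimate of the kind introduced by Davies \cite{Davies}.

\begin{lemma}\label{L.7.2}
For $t\ge1$ we have $\Psi(t,\cdot)\le Ct^de^{(\la+4sk^2)t}\phi^{1+\si}$.
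\end{lemma}

\begin{proof}
Fix $x\in\bbR^d$. We can assume $\phi(x)=1$, because multiplying $\phi$ by a constant only adds a constant to $S$ and does not change $C_1$ or $C_2$. The function
\[
\omega(t,y):=e^{-\la t}\Gamma(t,x,y)\phi(y)^{-1}>0
\]
solves $\phi^2\omega_t=\nabla\cdot(\phi^2\nabla\omega)$ in the variables $(t,y)$. Let
\[
I(t):=\int_{\bbR^d}\omega^{1+s}\phi^2e^{4sS}dy.
\]
By \eqref{7.1}, \eqref{7.3}, and interior estimates, $\omega$, $\omega_t$, and $\nabla\omega$ have Gaussian decay in $y$, locally uniformly in $t>0$. The weights grow at most exponentially. So we can differentiate under the integral and integrate by parts to get
\begin{align*}
I'(t)&=-(1+s)\int\phi^2\nabla\omega\cdot\nabla\big(\omega^se^{4sS}\big)dy\\
&=-s(1+s)\int\big(|\nabla\log\omega|^2+4\nabla\log\omega\cdot\nabla S\big)\omega^{1+s}\phi^2e^{4sS}dy\\
&\le4s(1+s)k^2I(t),
\end{align*}
where we used $|p|^2+4p\cdot\nabla S\ge-4|\nabla S|^2\ge-4k^2$ for $p\in\bbR^d$. Also, $I(1)\le C$ by \eqref{7.1}, \eqref{7.3}, $S\le\log\phi$, and $\phi(x)=1$. Hence $I(t)\le Ce^{4s(1+s)k^2t}$ for $t\ge1$.

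Lemma \ref{L.7.1} and $(1+\si)(1+s)=1+3s$ show that
\[
\big(e^{-\la t}\Gamma\phi^{1+\si}\big)^{1+s}=\omega^{1+s}\phi^{2+4s}\le e^{4sC_2}\omega^{1+s}\phi^2e^{4sS}.
\]
It follows that
\begin{equation}\label{7.5}
\|\Gamma(t,x,\cdot)\phi^{1+\si}\|_{L^{1+s}}\le Ce^{(\la+4sk^2)t}\qquad\text{for $t\ge1$.}
\end{equation}

Let $N:=8(2C_1+a_++1)$. If $|y-x|\ge Nt$, then $|y-x|^2/(8t)\ge2C_1|y-x|+a_+t$. So \eqref{7.1} and \eqref{7.3} give
\[
\int_{|y-x|\ge Nt}\Gamma(t,x,y)\phi(y)^{1+\si}dy\le(4\pi t)^{-d/2}\int_{\bbR^d}e^{-|y-x|^2/(8t)}dy=2^{d/2}.
\]
By \eqref{7.5} and H\"older's inequality, the integral over $B_{Nt}(x)$ is at most $Ct^de^{(\la+4sk^2)t}$. Adding the two bounds proves the lemma.
\end{proof}

To finish the proof of Lemma \ref{L.4.1}, let
\[
\psi(x):=\int_0^\infty e^{-(1+\si)\la t}\Psi(t,x)dt.
\]
By \eqref{7.2}, \eqref{7.4}, and Lemma \ref{L.7.2}, the integral converges and $C^{-1}\phi^{1+\si}\le\psi\le C\phi^{1+\si}$. Integration by parts in $t$ shows that
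\[
\Delta\psi+a\psi=(1+\si)\la\psi-\phi^{1+\si}
\]
in the sense of distributions. Elliptic regularity then gives $\psi\in C^2(\bbR^d)$, and \eqref{4.1} follows.

\end{document}
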